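# The Exact Power of Forward-Backward Safety Proofs with Prophecy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenkel, McMillan, Padon and Shoham introduced a proof system for safety that combines forward induction, backward induction and prophecy. They showed that a proof with $n$ induction steps over predicates of quantifier depth $d$ yields an inductive invariant of depth $nd$. We determine the complete trade-off between steps and depth in their system. Every problem provable with $n$ steps of depth $d$ is provable with $n'$ steps of depth $d'$ if and only if $d'\ge d\cdot\max(1,\,n-n'+1)$. Thus the bound $nd$ is optimal for all $n$ and $d$, and its converse fails: no number of steps makes up for one missing level of depth. The converse becomes true when witnesses may be updated along a trace. Then $n$ steps of depth $d$ prove exactly the problems that have an invariant of depth $nd$. We also characterize provability without prophecy, for every class of predicates that contains $\mathsf{true}$.

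## 1 Introduction

The difficulty of proving a system safe depends heavily on the formulas that the proof needs. Deeply nested quantifiers make an inductive invariant hard to find and hard to check. It is therefore attractive to replace one deep invariant by several shallow ones, each established with the help of the others.

Frenkel, McMillan, Padon and Shoham [6] give a proof system, $\mathbf{FBPI}$, for doing so. Its proofs combine induction in both directions of time with prophecy steps, each of which names an element by a fresh constant. Their theorem on its proof power has two parts. First, $n$ induction steps over predicates of quantifier depth $d$ can be compiled into one invariant of depth $nd$. Second, for each $n$ there is a set of predicates over which $n$ steps prove more than $n-1$. This set is tailored to $n$, its predicates have depth one, and the separating system has no transitions.

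These results leave open the exchange rate between steps and depth. Is $nd$ optimal when $d>1$? How much depth does it cost to save one step? Can every invariant be decomposed into shallow steps, given enough of them?

We answer these questions together. Let $\mathcal C(n,d)$ be the class of safety problems that have an $\mathbf{FBPI}$-proof with at most $n$ induction steps of depth at most $d$. Our main result is that, for $n,d\ge1$,
$$\mathcal C(n,d)\subseteq\mathcal C(n',d')\quad\Longleftrightarrow\quad d'\ \ge\ d\cdot\max(1,\;n-n'+1).$$
The case $n'=1$ gives the bound of [6] and shows that it is optimal. The case $(n',d')=(n-1,d)$ gives a strict hierarchy over the fixed class of all depth-$d$ predicates. The case $n'=\infty$ shows that some invariants cannot be decomposed at all.

Our contributions are the following.

- We determine all inclusions between the classes $\mathcal C(n,d)$ (Theorem 5.7). The main ingredient is a family of problems on which each witness saves exactly $d$ levels of depth, however many other steps are used (Theorem 5.5).
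- We give an exact criterion for provability without prophecy (Theorem 4.3). It is decidable for effectively propositional problems and depth-one predicates. With prophecy, the same question is undecidable (Proposition 5.8).
- We show that with updated witnesses the compilation of [6] has an exact converse (Theorem 6.4), and that with frozen witnesses it has none, even if tuples are allowed (Theorem 6.3).

Section 2 illustrates the results and Section 3 recalls the proof system. Section 4 treats proofs without prophecy, Section 5 proves the main theorem, and Section 6 treats updated witnesses. Section 7 discusses related work. Longer proofs are in Appendix A.

## 2 Overview

### 2.1 Predicates That Cannot Be Taken Apart

Consider two bits $p,q$ that are initially false and are swapped by every transition. The formula $\neg p\wedge\neg q$ is an inductive invariant. However, none of $p,q,\neg p,\neg q$ is preserved on its own, so a proof over these predicates has no useful first step in either direction. We call a set of states with this property a *knot*. Section 4 shows that knots are the only obstacle to forward-backward proofs.

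### 2.2 What a Witness Saves

The sentence
$$\exists y_1y_2.\ G_1(y_1,y_2)\wedge\big(\exists z_1z_2.\,G_2(y_1,z_1,z_2)\big)\wedge\big(\exists z_1z_2.\,G_2(y_2,z_1,z_2)\big)$$
has depth four. A prophecy step can split it into two sentences of depth two. One is $\exists z_1z_2.\,G_2(w,z_1,z_2)$, which describes a witness $w$. The other is $\exists y_1y_2.\,G_1(y_1,y_2)\wedge m(y_1)\wedge m(y_2)$, where $m$ records the candidates for $w$.

In Section 5 we iterate this pattern $n$ times with blocks of $d$ quantifiers. We then build two structures that the resulting sentence separates, but in which every formula with $j$ parameters and depth below $(n-j)d$ collapses to a quantifier-free one. A proof with only $j$ witnesses cannot tell them apart using such formulas.

### 2.3 What a Frozen Witness Cannot Follow

Suppose that a unary relation $p$ marks the holders of tokens, and that a transition passes a token to an element that has none. "There is at most one token" is an inductive invariant of depth two. Its natural decomposition names the holder $w$ and uses $\forall y.\,p(y)\to y=w$. But the witnesses of $\mathbf{FBPI}$ keep their values, and the token moves away from any fixed set of them. We show that no proof over depth-one predicates exists. If $w$ may follow the token, the decomposition works, and Section 6 shows that such a decomposition always exists.

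## 3 Preliminaries

We use first-order logic with equality over a finite vocabulary $\Sigma$, and identify equivalent formulas. A *state* is a $\Sigma$-structure, finite or infinite. A *safety problem* $\Pi=(\iota,\tau,\beta)$ consists of sentences $\iota,\beta$ over $\Sigma$, describing initial and bad states, and a sentence $\tau$ over $\Sigma\uplus\Sigma'$. A *transition* is a pair of states on a common domain that satisfies $\tau$. The problem is *safe* if no trace leads from an initial state to a bad one.

We say that $\tau$ *preserves* $\varphi$ if $\varphi\wedge\tau\Rightarrow\varphi'$. If moreover $\iota\Rightarrow\varphi\Rightarrow\neg\beta$, then $\varphi$ is a *safe inductive invariant*. We write $\tau^{-1}$ for the reversed relation, and put
$$\tau|\varphi=\tau\wedge\varphi\wedge\varphi',\qquad \Pi|\varphi=(\iota\wedge\varphi,\ \tau|\varphi,\ \beta\wedge\varphi).$$

The system $\mathbf{FBPI}$ of [6] has five rules.

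- **(Ind)** Infer $(\iota,\tau,\neg\varphi)$ if $\iota\Rightarrow\varphi$ and $\tau$ preserves $\varphi$.
- **(Cons)** From $(\iota,\tau,\neg\varphi)$ infer $(\iota,\tau,\beta)$ if $\varphi\Rightarrow\neg\beta$.
- **(Inc)** From $(\iota,\tau,\neg\varphi)$ and $\Pi|\varphi$ infer $\Pi$.
- **(Rev)** From $(\beta,\tau^{-1},\iota)$ infer $(\iota,\tau,\beta)$.
- **(Proph)** From $\Pi^{\rm sound}_\varphi$ and $\Pi^w_\varphi$ infer $\Pi$.

In the last rule $\varphi(x)$ is any formula over $\Sigma$, the *witness* $w$ is a fresh constant, $m$ is a fresh unary relation, and
$$\Pi^w_\varphi=(\iota,\ \tau\wedge w'=w,\ \beta)\,\big|\,\varphi(w),$$
$$\Pi^{\rm sound}_\varphi=\big(\iota\wedge\forall x.\,\varphi(x)\to m(x),\ \ \tau\wedge\forall x.\,m(x)\wedge\varphi(x)\wedge\varphi'(x)\to m'(x),\ \ \beta\wedge\forall x.\,\varphi(x)\to\neg m(x)\big).$$

The system $\mathbf{FBI}$ omits (Proph). A superscript $\mathbb P$ restricts the predicates of (Ind), and only those, to $\mathbb P$. The class $\mathbb Q_d$ consists of the sentences of quantifier depth at most $d$ over the vocabulary of the problem at hand. Thus $\mathcal C(n,d)$ consists of the problems with an $\mathbf{FBPI}^{\mathbb Q_d}$-proof that has at most $n$ leaves. We allow $n=\infty$, meaning any finite number.

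A proof $P$ determines a sentence $\operatorname{Inv}(P)$. At a leaf it is the predicate of (Ind). The rule (Cons) leaves it unchanged, (Rev) negates it, and (Inc) takes the conjunction. At (Proph), let $\xi$ and $\psi$ be the sentences of the first and second premise. The result is $\xi[\psi/m]$, obtained by replacing each $m(t)$ in $\xi$ by $\psi[t/w]$.

**Theorem 3.1** ([6, §5.1]). *If $P$ proves $\Pi$, then $\operatorname{Inv}(P)$ is a safe inductive invariant of $\Pi$.*

At both binary rules, the depth of the result is at most the sum of the two depths. In particular $\mathcal C(1,d)$ is the class of problems with a safe inductive invariant in $\mathbb Q_d$, and $\mathcal C(n,d)\subseteq\mathcal C(1,nd)$.

## 4 Forward-Backward Proofs

We begin with some routine closure properties.

**Lemma 4.1.** *The following hold in $\mathbf{FBI}^{\mathbb P}$ and in $\mathbf{FBPI}^{\mathbb P}$.*

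*(a) Strengthening $\iota$, $\tau$ or $\beta$ preserves provability.*

*(b) (Deletion.) If $(\iota,\tau,Z)$ or $(Z,\tau,\beta)$ is provable, and so is $\Pi|\neg Z$, then $\Pi$ is provable.*

*(c) If $(\iota,\tau,\beta_1)$ and $(\iota,\tau,\beta_2)$ are provable, so is $(\iota,\tau,\beta_1\vee\beta_2)$. The same holds for initial conditions.*

*(d) If $\varphi$ is a safe inductive invariant of $\Pi$, and $\varphi$ or $\neg\varphi$ is in $\mathbb P$, then $\Pi$ is provable.*

*Proof.* For (a), induct on the proof, keeping every formula $\varphi$ and following each (Ind) by (Cons). For (b), apply (Inc) with $\neg Z$, to the reversed problem in the second case. For (c), delete $\beta_1$ and use (a); initial conditions follow by (Rev). For (d), use (Ind) and (Cons), on the reversed problem if $\neg\varphi\in\mathbb P$. ∎

Write $\pm\mathbb P$ for the predicates of $\mathbb P$ and their negations.

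**Definition 4.2.** A set $K$ of states is a *knot* if every predicate of $\pm\mathbb P$ that is preserved by all transitions with both ends in $K$ is constant on $K$. A *knotted trace* is a finite sequence of states, from an initial state to a bad one, in which each consecutive pair is a transition or lies in a common knot.

For finite $\mathbb P$, the states can be partitioned into knots as follows. Start with the list whose only *block* is $\mathsf{true}$. While some block $C$ is not a knot, choose $p\in\pm\mathbb P$ that is preserved by $\tau|C$ and is not constant on $C$. Replace $C$ by $C\wedge\neg p$ and $C\wedge p$, in this order.

The process terminates with knots $C_1,\dots,C_k$, and no transition leads from a later block to an earlier one. The *block graph* has an edge $C_i\to C_j$ when some transition leads from $C_i$ to $C_j$. Paths in this graph may have length zero.

**Theorem 4.3.** *Let $\mathbb P$ be finite and contain $\mathsf{true}$. The following are equivalent.*

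1. *$\Pi$ is provable in $\mathbf{FBI}^{\mathbb P}$.*
2. *$\Pi$ has no knotted trace.*
3. *The block graph has no path from a block meeting $\iota$ to a block meeting $\beta$.*

The proof is in Appendix A. Since proofs are finite, a problem is provable over an infinite $\mathbb P\ni\mathsf{true}$ exactly when these conditions hold for some finite subset containing $\mathsf{true}$.

In [6, §4.2] it is shown that an $\mathbf{FBI}^{\mathbb P}$-proof yields an invariant that is a Boolean combination of $\mathbb P$. Theorem 4.3 says exactly when such a proof exists. In Section 2.1 the whole state space is a knot, so a Boolean invariant is not sufficient.

## 5 Forward-Backward Proofs with Prophecy

We first show how to trade steps for depth. We then give two lower bounds, which together show that this trade cannot be improved.

### 5.1 Trading Steps for Depth

**Lemma 5.1.** *If $1\le n'\le n$, then $\mathcal C(n,d)\subseteq\mathcal C(n',(n-n'+1)d)$.*

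*Proof.* Choose a binary inference with no other binary inference above it. Replace the subproof $Q$ ending there by (Ind) and (Cons) applied to $\operatorname{Inv}(Q)$. This merges two leaves into one, whose depth is at most the sum of theirs. After at most $n-n'$ merges there are at most $n'$ leaves, and each stands for at most $n-n'+1$ original leaves. ∎

### 5.2 The Cost of a Missing Witness

Fix $n,d\ge1$. In formulas indexed by $i$, the tuple $\bar x$ has length $i-1$, the tuple $\bar y$ has length $d$, and $l$ ranges over $1,\dots,d$.

**Definition 5.2.** The problem $\Pi_{n,d}$ has relations $G_i$ of arity $i-1+d$ for $1\le i\le n$, and relations $A_i,B_i$ of arity $i$ for $1\le i<n$. Put $A_0=B_0=A_n=\mathsf{true}$ and $B_n=\mathsf{false}$. The initial and bad states are
$$\iota=\bigwedge_{i=1}^n\forall\bar x.\ A_{i-1}(\bar x)\to\exists\bar y.\ G_i(\bar x,\bar y)\wedge\bigwedge_l A_i(\bar x,y_l),$$
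$$\beta=\bigwedge_{i=1}^n\forall\bar x\bar y.\ B_{i-1}(\bar x)\wedge G_i(\bar x,\bar y)\to\bigvee_l B_i(\bar x,y_l).$$
A transition may add any tuples to the $G_i$ and $A_i$ and remove any tuples from the $B_i$.

One can read this as a game of $n$ rounds. At position $\bar x$, the first player must choose $\bar y$ with $G_i(\bar x,\bar y)$, and the second appends one $y_l$ to $\bar x$. The first player wins if she completes all rounds. In an initial state the $A_i$ certify that she wins, and in a bad state the $B_i$ certify that she loses.

**Lemma 5.3.** *$\Pi_{n,d}\in\mathcal C(n,d)$.*

*Proof.* Let $\Pi_1=\Pi_{n,d}$. For $i<n$, write $\bar w=w_1,\dots,w_{i-1}$, and obtain $\Pi_{i+1}$ from $\Pi_i$ by adding a witness $w_i$ with the prophecy
$$\varphi_i(x)=A_i(\bar w,x)\wedge B_i(\bar w,x).$$
The initial and bad states of $\Pi_i$ satisfy $A_{i-1}(\bar w)\wedge B_{i-1}(\bar w)$, and its transitions fix $\bar w$. We claim that
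$$\xi_i=\exists\bar y.\ G_i(\bar w,\bar y)\wedge\bigwedge_l\Big(A_i(\bar w,y_l)\wedge\big(B_i(\bar w,y_l)\to m(y_l)\big)\Big)$$
is a safe inductive invariant of the soundness problem for $\varphi_i$.

*Initiation.* The condition $\iota$ supplies $\bar y$ satisfying the $G_i$ and $A_i$ conjuncts. If $B_i(\bar w,y_l)$ also holds, then $\varphi_i(y_l)$ holds, and hence $m(y_l)$.

*Consecution.* Keep the same $\bar y$. The $G_i$ and $A_i$ conjuncts persist. If $B_i(\bar w,y_l)$ holds after the transition, it held before. Then $m(y_l)$, $\varphi_i(y_l)$ and $\varphi_i'(y_l)$ all hold, which gives $m'(y_l)$.

*Safety.* If $\xi_i$ holds in a bad state, then $\beta$ gives an $l$ with $B_i(\bar w,y_l)$. So $\varphi_i(y_l)\wedge m(y_l)$ holds, which bad states of the soundness problem exclude.

Finally, $\exists\bar y.\,G_n(\bar w,\bar y)$ is a safe inductive invariant of $\Pi_n$. The proof has $n$ leaves, each of depth $d$. ∎

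For the lower bound we construct two states that are hard to separate. A *board* is a possibly empty structure of the following kind. Its domain is partitioned by unary predicates $Y_{i,l}$ ($1\le i\le n$, $1\le l\le d$), called *sorts*. The sorts $Y_{i,1},\dots,Y_{i,d}$ form *level* $i$. A *position* of length $i$ is a tuple whose $h$-th entry lies at level $h$, for $h=1,\dots,i$. The board has the following relations.

- $G_i$ holds only on tuples $(\bar x,\bar y)$ in which $\bar x$ is a position and $y_l\in Y_{i,l}$ for all $l$.
- $V_i$, for $0\le i\le n$, is a set of positions of length $i$. Thus $V_0$ is a truth value. The set $V_n$ contains all positions of length $n$.

We require, for $1\le i\le n$,
$$G_i(\bar x,\bar y)\wedge\bigwedge_lV_i(\bar x,y_l)\ \to\ V_{i-1}(\bar x).\tag{H}$$

A board $R$ is *rich* if, for each finite substructure $F$, every board extending $F$ by one element embeds into $R$ over $F$.

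Rich boards exist for both values of $V_0$. To realize one extension $F^+$, add its new element to the current board with just the tuples of $F^+$, and complete $V_n$. Every $G_i$-tuple then lies in the old board or in $F^+$. An instance of (H) mentions only entries of its $G_i$-tuple, so (H) still holds. Starting from the empty board and scheduling all extensions gives a countable rich board.

In a rich board,
$$V_{i-1}(\bar x)\ \to\ \exists\bar y.\ G_i(\bar x,\bar y)\wedge\bigwedge_lV_i(\bar x,y_l).\tag{H$'$}$$
Indeed, adding fresh $\bar y$ with just these tuples to the substructure on $\bar x$ gives a board, which embeds one element at a time.

Fix rich boards $S$ and $T$, with $V_0$ true in $S$ and false in $T$. Let $s$ and $t$ be the states that take the $G_i$ from $S$ and $T$ respectively, and in which $A_i,B_i$ ($1\le i<n$) hold of all tuples.

Shrinking each $A_i$ in $s$ to $V_i$ gives an initial state, by (H′), and this state has a transition to $s$. Shrinking each $B_i$ in $t$ to the set of positions outside $V_i$ gives a bad state, by (H), and $t$ has a transition to it. Therefore:
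$$\text{every safe inductive invariant of }\Pi_{n,d}\text{ is true in }s\text{ and false in }t.\tag{1}$$

Call a formula *visible* if it uses only equality, the sorts and the $G_i$. The next lemma, proved in Appendix A, is the core of the lower bound.

**Lemma 5.4.** *Let $0\le j<n$. Every visible formula with at most $j$ free variables and depth less than $(n-j)d$ is equivalent to a quantifier-free visible formula, the same one in $S$ and in $T$.*

Say that a proof *uses at most $j$ witnesses* if the vocabulary of each of its nodes contains at most $j$ witness constants. This places no bound on its size.

**Theorem 5.5.** *Let $0\le j<n$. Then $\Pi_{n,d}$ has an $\mathbf{FBPI}^{\mathbb Q_e}$-proof using at most $j$ witnesses if and only if $e\ge(n-j)d$.*

*Proof.* For sufficiency, keep the first $j$ prophecy steps of Lemma 5.3. The remaining subproof has $n-j$ leaves, and we replace it by its invariant.

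For necessity, suppose that $P$ is such a proof with $e<(n-j)d$. Read every $A_i$ and $B_i$ with $1\le i<n$ as $\mathsf{true}$, as in $s$ and $t$. Call a formula *flat* if it is visible and quantifier-free. We prove the following by induction on subproofs $Q$ of $P$.

> Let $\bar w$ be the witnesses at the root of $Q$, read as free variables. Replace each relation $m$ in the vocabulary of that root by any flat formula $\theta_m(\bar w,x)$. Then $\operatorname{Inv}(Q)$ becomes equivalent to a flat formula in $\bar w$, the same one in $S$ and in $T$.

At a leaf, the replacement does not increase depth, so Lemma 5.4 applies. The rules (Cons), (Rev) and (Inc) only form Boolean combinations.

At (Proph) we have $\operatorname{Inv}(Q)=\xi[\psi/m]$. By the hypothesis for the second premise, $\psi$ becomes equivalent to a flat formula $\theta(\bar w,w)$. Now apply the hypothesis for the first premise, replacing the new relation $m$ by $\theta(\bar w,x)$. This completes the induction.

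The root of $P$ has no witnesses and no relations $m$, and a flat sentence is constant. Hence $\operatorname{Inv}(P)$ has the same value in $s$ and $t$. This contradicts (1) and Theorem 3.1. ∎

### 5.3 Depth That No Witness Removes

For $k\ge0$, let $\mathrm{Tok}_k$ be the following problem over one unary relation $p$. The initial states are those in which $p$ has at most $k$ elements, and all other states are bad. A transition removes one element from $p$ and adds one element that was not in $p$.

The initial condition is a safe inductive invariant. It is a single universal clause with $k+1$ variables.

**Theorem 5.6.** *$\mathrm{Tok}_k\in\mathcal C(1,k+1)$, but $\mathrm{Tok}_k\notin\mathcal C(\infty,k)$.*

Appendix A proves the second assertion for a more liberal prophecy rule, defined in Section 6.

### 5.4 The Complete Trade-Off

**Theorem 5.7 (Main theorem).** *Let $n,d\ge1$ and $d'\ge0$ be integers, and let $n'\in\{1,2,\dots,\infty\}$. Then*
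$$\mathcal C(n,d)\subseteq\mathcal C(n',d')\quad\Longleftrightarrow\quad d'\ge d\cdot\max(1,\;n-n'+1).$$

*Proof.* Suppose that $n'\le n$. Sufficiency is Lemma 5.1. For necessity, $\Pi_{n,d}\in\mathcal C(n,d)$ by Lemma 5.3. A proof with at most $n'$ leaves has at most $n'-1$ binary inferences, and so uses at most $n'-1$ witnesses. By Theorem 5.5, such a proof of $\Pi_{n,d}$ needs $d'\ge(n-n'+1)d$.

Suppose that $n'>n$. If $d'\ge d$, the inclusion is immediate. If $d'<d$, then $\mathrm{Tok}_{d'}$ lies in $\mathcal C(1,d'+1)\subseteq\mathcal C(n,d)$ but not in $\mathcal C(n',d')$, by Theorem 5.6. ∎

The lower bounds allow arbitrary prophecy formulas, whereas Lemma 5.3 uses only conjunctions of two atoms and Lemma 5.1 introduces no new ones. The theorem therefore remains true if prophecy formulas are required to be quantifier-free.

One might also hope for an effective criterion like Theorem 4.3 in the presence of prophecy. None exists. Call a problem *effectively propositional* if its only function symbols are constants and $\iota,\tau,\beta$ are $\exists^*\forall^*$ sentences.

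**Proposition 5.8.** *For effectively propositional problems, provability in $\mathbf{FBI}^{\mathbb Q_1}$ is decidable, and provability in $\mathbf{FBPI}^{\mathbb Q_1}$ is undecidable.*

The proof is in Appendix A.

## 6 Proofs with Updated Witnesses

The authors of [6] remark that their rule extends to several prophecy symbols and to witnesses with an update rule, but they do not analyze the power of that extension. We give a formal version and determine its power.

**Definition 6.1.** A *witness scheme* has a tuple $\mathbf w$ of fresh constants and fresh bits (nullary relations). A *value* of $\mathbf w$ consists of a tuple of elements and a bit vector, and $u,v$ range over values. The scheme specifies formulas $\varphi_{\rm in}(u)$ and $\varphi_{\rm out}(u)$ over $\Sigma$, and an update formula $U(u,v)$ over $\Sigma\uplus\Sigma'$. The rule **(Wit)** infers $\Pi$ from
$$\Pi^{\rm sound}=\big(\iota\wedge\forall u.\,\varphi_{\rm in}(u)\to m(u),\ \ \tau\wedge\forall uv.\,m(u)\wedge U(u,v)\to m'(v),\ \ \beta\wedge\forall u.\,\varphi_{\rm out}(u)\to\neg m(u)\big)$$
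and
$$\Pi^{\mathbf w}=\big(\iota\wedge\varphi_{\rm in}(\mathbf w),\ \ \tau\wedge U(\mathbf w,\mathbf w'),\ \ \beta\wedge\varphi_{\rm out}(\mathbf w)\big).$$
Here $m$ is a set of values, represented by one fresh relation for each bit vector. The scheme is *frozen* if $U(u,v)$ implies $u=v$. The system $\mathbf{FBWI}$ is $\mathbf{FBI}$ together with (Wit).

The rule (Proph) is the frozen case with one constant, $\varphi_{\rm in}=\varphi_{\rm out}=\varphi$, and $U(x,y)=\varphi(x)\wedge x=y\wedge\varphi'(y)$. The compilation of [6] extends with the same proof.

**Lemma 6.2.** *If $\xi$ and $\psi$ are safe inductive invariants of $\Pi^{\rm sound}$ and $\Pi^{\mathbf w}$, then $\xi[\psi/m]$ is one of $\Pi$. Hence an $\mathbf{FBWI}^{\mathbb Q_d}$-proof with $n$ leaves yields a safe inductive invariant in $\mathbb Q_{nd}$.*

*Proof.* Expand each state by interpreting $m$ as the set of values at which $\psi$ holds. The three conditions on $\psi$ say that this expansion maps the initial states, transitions and bad states of $\Pi$ to those of $\Pi^{\rm sound}$. The expanded state satisfies $\xi$ exactly when the original satisfies $\xi[\psi/m]$. The depth of $\xi[\psi/m]$ is at most the sum of the two depths. ∎

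Tuples and separate boundary conditions do not overcome the obstacle of Section 5.3. The following is proved in Appendix A.

**Theorem 6.3.** *$\mathrm{Tok}_k$ has no $\mathbf{FBWI}^{\mathbb Q_k}$-proof in which all schemes are frozen.*

Updates remove the obstacle completely.

**Theorem 6.4.** *For all $n,d\ge1$, a problem has an $\mathbf{FBWI}^{\mathbb Q_d}$-proof with at most $n$ leaves if and only if it has a safe inductive invariant in $\mathbb Q_{nd}$.*

*Proof.* One direction is Lemma 6.2. For the other we induct on $n$, the case $n=1$ being immediate. Let $n\ge2$, and let $I\in\mathbb Q_{nd}$ be a safe inductive invariant of $\Pi$.

Put $I$ in negation normal form. Add vacuous quantifiers so that each literal lies under at least $d$ quantifiers, and rename variables so that quantifiers at nesting level $h$ bind $x_h$. The scopes of the level-$d$ quantifiers are formulas $\chi_c(x_1,\dots,x_d)$ of depth at most $(n-1)d$. Index them by bit vectors $c$, with repetitions if necessary.

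Replace each scope $\chi_c(\bar x)$ by $m(\bar x,c)$ to obtain a sentence $\xi\in\mathbb Q_d$. It is built from $m$-atoms by $\wedge,\vee,\exists,\forall$. So it is monotone in $m$, false when $m$ is empty, and true when $m$ is full. Put $\psi(\bar x,c)=\chi_c(\bar x)$, so that $\xi[\psi/m]=I$. Use the scheme
$$\varphi_{\rm in}=\psi,\qquad\varphi_{\rm out}=\neg\psi,\qquad U(u,v)=\big(\psi(u)\to\psi'(v)\big).$$

The sentence $\psi(\mathbf w)$ is a case distinction on the bits, so it has depth at most $(n-1)d$. It is a safe inductive invariant of $\Pi^{\mathbf w}$ by construction. By induction, $\Pi^{\mathbf w}$ has a proof with at most $n-1$ leaves. It remains to check that $\xi$ is a safe inductive invariant of $\Pi^{\rm sound}$.

*Initiation.* In an initial state, $I$ holds and $m\supseteq\psi$. So $\xi$ holds by monotonicity.

*Consecution.* Suppose that $\xi$ holds before a transition, so that $m$ is nonempty. If $m$ contains a value outside $\psi$, then $U$ forces $m'$ to be full, and $\xi'$ holds. Otherwise $m\subseteq\psi$, so $I$ holds, and hence $I'$. Since $m$ is nonempty, $U$ forces $m'\supseteq\psi'$, and again $\xi'$ holds.

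*Safety.* In a bad state, $I$ fails and $m\subseteq\psi$. So $\xi$ fails by monotonicity. ∎

In particular, with updates, depth-one predicates suffice for every problem that has a first-order invariant. The update formula is built from that invariant, so this is a statement about proof power and does not provide a search procedure.

## 7 Related Work and Concluding Remarks

The closest work is [6]. The proof rules, the map $\operatorname{Inv}$, the upper bound $nd$ and the first strictness results are all due to its authors. Lemma 5.1 applies their compilation to subproofs, and Lemma 6.2 repeats their argument for a more general rule. Related conversions appear in Mann et al. [8], who eliminate auxiliary variables from an invariant by quantifying them, and in Feldman et al. [5], who substitute a formula for an instrumentation relation. Our lower bounds use two standard tools, free amalgamation and Ehrenfeucht–Fraïssé games [7].

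Alternating forward and backward analyses goes back to Cousot [4]. Manna and Pnueli [9] observed that a conjunction can be inductive without admitting an incremental proof. Padon et al. [12] study provability by forward incremental induction through a duality with reachability. Splitting the state space along relatively inductive predicates is the idea behind the "walls" that Bradley et al. [3] use for progress properties. Theorem 4.3 shows that this splitting captures $\mathbf{FBI}$ exactly.

Completeness through auxiliary variables originates with Abadi and Lamport [1], and Beutner and Finkbeiner [2] prove such a result for hyperproperties. Theorem 6.4 is a quantitative result of this kind for quantifier depth. The reduction in Proposition 5.8 follows the pattern that Padon et al. [11] use for the undecidability of invariant inference.

Theorem 5.7 settles the relation between steps and depth for the system as formally defined in [6], with one witness per prophecy step. For frozen tuples of witnesses we have proved incompleteness, but we have not determined the exact exchange rate. We have also measured only quantifier depth, and we do not address the corresponding question for alternations.

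## A Proofs

### Proof of Theorem 4.3

*(1) ⇒ (2).* We induct on the proof. A predicate used in (Ind) is preserved by $\tau$, so it is constant on each knot and holds along any sequence of the kind in Definition 4.2 that starts in an initial state. The case (Cons) is immediate. For (Rev), the knots of $\tau$ and $\tau^{-1}$ coincide, because $\pm\mathbb P$ is closed under negation.

For (Inc), consider a knotted trace of the conclusion. If $\varphi$ holds in all its states and throughout all the knots it uses, it is a knotted trace of $\Pi|\varphi$. Otherwise we can follow it to a state violating $\varphi$, which gives a knotted trace of $(\iota,\tau,\neg\varphi)$.

*(2) ⇒ (3).* Blocks are knots, so such a path gives a knotted trace.

*(3) ⇒ (1).* If $\iota$ or $\beta$ is unsatisfiable, use Lemma 4.1(d) with $\mathsf{false}$ or $\mathsf{true}$. Otherwise, by Lemma 4.1(a,c), it suffices to prove $(C_i,\tau,C_j)$ whenever there is no path from $C_i$ to $C_j$. Let $C$ be the block whose split, by a predicate $p$, separated $C_i$ from $C_j$.

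Suppose first that $i>j$, so that $C_i\Rightarrow p$ and $C_j\Rightarrow\neg p$. Follow the sequence of splits leading to $C$. At each split of a block $\hat C$ by $\hat p$, both $C_i$ and $C_j$ lie on one side, and $\tau|\hat C$ preserves $\hat p$. If they lie in $\hat p$, then $(C_i,\tau|\hat C,\neg\hat p)$ is provable. If they lie in $\neg\hat p$, then $(\hat p,\tau|\hat C,C_j)$ is provable. In either case we delete the other side. We arrive at $(C_i,\tau|C,C_j)$, for which $p$ is a safe inductive invariant.

For $i<j$ we induct on $j-i$. For every other block $C_h$, one of $(C_i,\tau,C_h)$ and $(C_h,\tau,C_j)$ is provable. If $h<i$ or $h>j$, this follows from the first case. If $i<h<j$, one of the two paths is missing, and it follows by induction.

Delete all these blocks, using Lemma 4.1(a,b). Every remaining transition stays within $C_i$ or within $C_j$. Since $p$ is false on $C_i$ and true on $C_j$, the predicate $\neg p$ is now a safe inductive invariant, and Lemma 4.1(d) applies. ∎

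### Proof of Lemma 5.4

The *visible type* of a tuple is the set of visible atomic formulas that it satisfies. There are finitely many such types of $j$-tuples. So it suffices to consider $j$-tuples $\bar a,\bar b$ of the same visible type, each in $S$ or in $T$, and to show that Duplicator wins the Ehrenfeucht–Fraïssé game of $(n-j)d-1$ rounds from them in the visible vocabulary.

Consider a stage of the game with current tuples $\bar a,\bar b$ and $r$ rounds remaining. For $0\le e\le n$, let $u_e$ be the number of sorts at levels greater than $e$ that contain no entry of $\bar a$. Call $e$ *exposed* if $u_e\le r$.

The exposed indices form an upper interval containing $n$. A round lowers $r$ by one and $u_e$ by at most one, so an index that is not exposed never becomes exposed. Duplicator maintains the following condition.

> The map $\bar a\mapsto\bar b$ preserves the visible type, and preserves $V_e$ in both directions for every exposed $e$.

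*The initial stage.* Let $i$ be the first level containing no entry of $\bar a$. Then $i\le j+1\le n$, and at most $j-i+1$ entries lie at levels $i$ and above. Hence
$$u_{i-1}\ \ge\ (n-i+1)d-(j-i+1)\ \ge\ (n-j)d\ >\ r.$$
So every exposed index is at least $i$. No position of length at least $i$ can be formed from $\bar a$, and the condition holds. Note also that $0$ is never exposed.

*A round.* By symmetry, suppose that Spoiler picks an element $a$ on the side of $\bar a$. If $a$ is an entry of $\bar a$, Duplicator picks the corresponding entry of $\bar b$. Otherwise, let $e\ge1$ be the least index that is exposed after this move. Since $e-1$ is not exposed, $u_{e-1}>u_e$. Thus some sort at level $e$ contains no entry of $\bar aa$.

Extend the substructure on $\bar b$ by a new element $b$. Copy from $\bar aa$ the sort of $b$, the $G$-tuples containing $b$, and the $V_h$-tuples containing $b$ for $h\ge e$. For $h<e$, let $V_h$ fail on every tuple containing $b$.

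We check (H) for each tuple $G_h(\bar x,\bar y)$ of the extension. If the tuple does not contain $b$, then (H) is inherited. If it contains $b$, there are three cases.

- If $h>e$, then $G_h$, $V_h$ and $V_{h-1}$ all agree with the side of $\bar aa$, where (H) holds.
- The case $h=e$ cannot occur, because a $G_e$-tuple meets every sort at level $e$.
- If $h<e$, then some atom $V_h(\bar x,y_l)$ contains $b$ and is false. So (H) holds vacuously.

Since $e\le n$, the relation $V_n$ is copied and contains all positions of length $n$. The extension is therefore a board. By richness it is realized on the side of $\bar b$, and Duplicator plays the realization of $b$. The condition is maintained. ∎

### Proof of Theorems 5.6 and 6.3

It suffices to prove Theorem 6.3. Fix a countably infinite domain $D$. Every vocabulary in a proof of $\mathrm{Tok}_k$ consists of $p$, constants and further relations.

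A *background* $E$ interprets all symbols other than $p$ on $D$, in such a way that it is preserved by every permutation fixing pointwise the finite set $F$ of values of constants. For finite $X\subseteq D\setminus F$, let $E[X]$ be the state with $p=X$.

A *move of size $i$* is a pair $(E[X],\,E[X\setminus\{x\}\cup\{y\}])$ with $|X|=i$, $x\in X$ and $y\notin X\cup F$. Its *support* is $X\cup\{y\}$. The reverse of a move is a move. Permutations fixing $F$ act transitively on the states $E[X]$ of each size, and on the moves of each size.

If $|X|,|Y|\ge k$, then $E[X]$ and $E[Y]$ agree on $\mathbb Q_k$. Indeed, for $k$ rounds Duplicator can fix $F$ and respect equality and $p$. Such a partial map extends to a permutation fixing $F$, so it also respects $E$.

A *bridge* for a problem consists of a background $E$, sizes $i,j\in\{k,k+1\}$, and two traces $\alpha,\gamma$ on $D$, such that:

- all moves of sizes $i$ and $j$ are transitions;
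- $\alpha$ leads from an initial state to some $E[X]$ with $|X|=i$;
- $\gamma$ leads from some $E[Y]$ with $|Y|=j$ to a bad state.

The problem $\mathrm{Tok}_k$ has a bridge with the empty background, $i=k$, $j=k+1$, and traces of length zero. We show by induction on proofs that no problem provable over $\mathbb Q_k$ with frozen schemes has a bridge.

*(Ind).* The inductive predicate holds in $E[X]$, hence in $E[Y]$, hence at the end of $\gamma$. This is impossible.

*(Cons) and (Rev).* A bridge for the conclusion is a bridge for the premise, after reversal in the case of (Rev).

*(Inc).* If $\varphi$ fails somewhere on $\alpha$, the first premise is unsafe, contrary to Lemma 6.2. If it fails somewhere on $\gamma$, truncating $\gamma$ gives a bridge for the first premise. Otherwise $\varphi$ holds on both traces, and by isomorphism in every $E[Z]$ of size $i$ or $j$. Then $\Pi|\varphi$ has a bridge.

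*(Wit).* Let the frozen scheme have $q$ constants, and write $U(u)$ for $U(u,u)$. If $i>0$, append moves to $\alpha$ so that it contains $q+1$ moves of size $i$ with pairwise disjoint supports. If $j>0$, prepend moves to $\gamma$ in the same way.

Let $W_\alpha$ be the set of values that satisfy $\varphi_{\rm in}$ at the start of $\alpha$ and $U$ at each of its steps. Let $W_\gamma$ be the set of values that satisfy $U$ at each step of $\gamma$ and $\varphi_{\rm out}$ at its end. Consider the orbits of values under the permutations fixing $F$.

*Case 1: some orbit meets both $W_\alpha$ and $W_\gamma$.* After applying such a permutation to $\gamma$, we may assume that there is a value $u\in W_\alpha\cap W_\gamma$. Extend $E$ to a background $E^+$ by setting $\mathbf w=u$.

If $i>0$, the at most $q$ elements of $u$ avoid the support of one of the chosen moves in $\alpha$. Cut $\alpha$ at the source of that move. This is a move of $E^+$ at which $U(u)$ holds. By transitivity, $U(u)$ holds at every move of $E^+$ of size $i$. If $i=0$, there are no such moves and no cut is needed.

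Treat $\gamma$ symmetrically. With $\mathbf w=u$ in every state, the resulting traces form a bridge for $\Pi^{\mathbf w}$.

*Case 2: no orbit meets both.* Let $M$ be the union of the orbits that meet $W_\alpha$. Then $W_\alpha\subseteq M$ and $M\cap W_\gamma=\emptyset$. Setting $m=M$ extends $E$ to a background, whose moves of sizes $i$ and $j$ are transitions of $\Pi^{\rm sound}$.

Along $\alpha$, interpret $m$ as $M$ together with the values that satisfied $\varphi_{\rm in}$ at the start and $U$ at every step so far. This gives a trace of $\Pi^{\rm sound}$ from an initial state, and it ends with $m=M\cup W_\alpha=M$.

Along $\gamma$, interpret $m$ as the set of members of $M$ that have satisfied $U$ at every step so far. This gives a trace that starts with $m=M$. It ends in a bad state of $\Pi^{\rm sound}$, since $M\cap W_\gamma=\emptyset$. So $\Pi^{\rm sound}$ has a bridge.

In both cases a premise has a bridge, contrary to the induction hypothesis. ∎

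### Proof of Proposition 5.8

Over a finite vocabulary of relations and constants, $\mathbb Q_1$ is finite up to equivalence, and each of its members is equivalent to an $\exists^*\forall^*$ sentence. Building the block graph and testing condition (3) of Theorem 4.3 therefore takes finitely many $\exists^*\forall^*$ satisfiability queries. These are decidable.

For undecidability, consider deterministic two-counter machines [10] started with zero counters. Those that halt accepting and those that halt rejecting are recursively inseparable. Encode a machine with bits for its location, constants $z,c_1,c_2$, and a binary relation $N$.

A transition keeps $N$ and $z$ unchanged, asserts that $N$ is an injective partial function whose range omits $z$, and executes one instruction. An increment is $N(c,c')$, a decrement is $N(c',c)$, and a zero test is $c=z$. Initially the machine is at its start location with $c_1=c_2=z$. The bad states are those at the accepting location. This problem is effectively propositional.

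If the machine accepts, the problem is unsafe over the natural numbers, and so unprovable. It remains to show that it is provable if the machine rejects. Let $H$ bound the counter values in the rejecting run.

Write $w_0=z$, and let $\Pi_h$ be the problem obtained by adding witnesses $w_1,\dots,w_h$ with axioms $N(w_{g-1},w_g)$ for $1\le g\le h$. Let $J_h$ be the quantifier-free sentence saying that the current configuration occurs in the run and has counters at most $h$, where $w_g$ represents the number $g$.

In any transition of $\Pi_h$, the elements $w_0,\dots,w_h$ are distinct and form an initial segment of the $N$-chain from $z$. So only an increment from $w_h$ can violate $J_h$. Put $\eta_h=\exists x.\,N(w_h,x)$. Then $J_H$ is a safe inductive invariant of $\Pi_H$, and $J_h$ is one of $\Pi_h|\neg\eta_h$.

Suppose that $\Pi_{h+1}$ is provable. Then $\Pi_h|\eta_h$ follows by (Proph) with the prophecy $N(w_h,x)$, whose soundness problem has the invariant $\exists x.\,N(w_h,x)\wedge m(x)$.

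Both $\eta_h$ and $\neg\eta_h$ are preserved by the transitions of $\Pi_h$. Split its bad states according to $\eta_h$, and in each part delete the states with the opposite value. By Lemma 4.1(b–d), $\Pi_h$ is provable. Downward induction on $h$ now proves $\Pi_0$, which is the original problem. ∎
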